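\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\title{Markov traces, $R$--matrices and transverse links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trace on a tower of quotients of the braid group algebras that respects positive stabilization gives an invariant of transverse links. We prove that if the $n$th algebra has dimension less than $n!$ for a single $n$, then every such invariant is determined by the link type and the self--linking numbers of the components. In particular, no finite--dimensional $R$--matrix, over any field, gives an effective invariant of transverse links. We deduce this from a theorem on arbitrary invariants of Legendrian links: one local linear relation among the $n!$ permutation braids makes both stabilizations invertible. So no finite state model gives an effective Legendrian invariant either. For Legendrian links the bound is sharp up to an exponential factor, because graded ruling polynomials factor through the Yokonuma--Hecke algebras. For transverse links some bound is necessary, because Ng's augmentation numbers are effective Markov traces on finite quotients of the braid groups.
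\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
{\scriptsize
\tableofcontents}
\end{minipage}
\end{center}

\vspace{3mm}

\begin{center}
{\sc Introduction}
\end{center}

Jones \cite{jo} obtained link invariants from traces on a tower of finite--dimensional quotients of the braid group algebras. His recipe requires that each of the two stabilizations $\beta\mapsto\beta\sigma_n^{\pm1}$ multiply the trace by a constant. The traces constructed by Juyumaya \cite{ju} on the Yokonuma--Hecke algebras have this property, in general, only for the positive stabilization. Juyumaya and Lambropoulou \cite{jula} found the condition on the parameters, the $E$--condition, under which these traces re--scale to invariants of framed links.

The paper \cite{jula} also records an observation of Chmutov and Turaev: in contact topology no re--scaling is needed. Transverse links in the standard contact space are the same as braids modulo conjugation and positive stabilization \cite{os,wr}. So every one--sided Markov trace is an invariant of transverse links. Such an invariant is called \emph{effective} if it distinguishes two links with the same topological type and the same self--linking numbers. The question is then whether the algebraic methods that produced the Jones polynomial can produce an effective invariant.

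This question has been studied one family at a time. Orevkov \cite{or} proposed to use the cubic Hecke algebras. Chmutov, Jablan, Karvounis and Lambropoulou \cite{cjkl} showed that Juyumaya's traces are not effective, relying on the theorem of Fuchs and Tabachnikov \cite{ft} that finite type invariants never are. Poulain d'Andecy, Thiel and Wagner \cite{ptw} classified the one--sided traces on the Hecke and BMW algebras, and found none effective. The parallel search for Legendrian links has centred on colourings by finite racks. Cheng and He \cite{chhe} settled it negatively for GL--racks, and the question for $4$--Legendrian racks is recorded as open in \cite{tw}.

\smallbreak
In this paper we show that there is an obstruction which depends only on the size of the algebras. Let $({\rm A}_n)$ be any tower of quotients of the braid group algebras over a field. We prove (Theorem~\ref{traces}) that
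\begin{center}
\emph{if $\dim {\rm A}_n<n!$ for one $n$, then no Markov trace on the tower\\ is an effective invariant of transverse links.}
\end{center}
The towers defined by finite--dimensional solutions of the Yang--Baxter equation grow at most exponentially, so all of them are covered (Corollary~\ref{rmatrix}). Nothing is assumed about semisimplicity, about the characteristic, or about deformations of the $R$--matrix. The trace need not be multiplicative on split unions.

The source of this result is a statement about Legendrian links. In Section~1 we attach to an arbitrary invariant $f$ of Legendrian links the algebras $\cL_n$ of tangles modulo the local relations satisfied by $f$. The two Legendrian stabilizations are elements of $\cL_1$. In Sections~2 and~3 we prove that one linear relation among the $n!$ permutation braids in $\cL_n$ makes both of them invertible (Theorem~\ref{invert}). In Section~4 we conclude that $f$ is then determined by the classical invariants (Theorem~\ref{legendrian}), and we pass to transverse links. In particular no finite state model, and so no colouring or cocycle invariant of any finite rack or birack, is an effective Legendrian invariant (Corollary~\ref{states}).

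The bound $n!$, and the idea of proving that permutation braids are independent by closing them against their inverses, come from Etingof and Penneys \cite{ep}. They showed that a non--negligible object $X$ of a braided category with $\dim{\rm End}(X^{\otimes n})<n!$ is rigid. For the Hecke algebra, a related orthogonality was found by K\'alm\'an \cite{ka} using Legendrian fronts. The theorem of \cite{ep} does not apply here. Legendrian crossings are not invertible, the algebras $\cL_n$ may be infinite--dimensional, closed links need not act as scalars, and the unknot may act as zero. We deal with this by closing one strand at a time, and by keeping some additional strands open to serve as scalars.

\smallbreak
In Section~5 we look at what happens from $n!$ on, by interpreting two known invariants. The graded ruling polynomial of Chekanov and Pushkar' \cite{cp} factors through the Yokonuma--Hecke algebras, of dimension $d^n n!$ (Proposition~\ref{rulings}). So for Legendrian links our bound is sharp up to an exponential factor. Ng's augmentation numbers \cite{ng} are effective Markov traces on a tower of finite quotients of the braid groups (Proposition~\ref{finite}). So Theorem~\ref{traces} is false without a bound on the dimensions. We do not determine the smallest growth of an effective transverse trace.

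\section{Markov traces, fronts and local relations}

\subsection{\it Transverse Markov traces}

Throughout, $k$ is a field and all links are oriented. The braid group $B_n$ has the generators $\sigma_1,\ldots,\sigma_{n-1}$. In $B_n$ we set
\[
x_i:=\sigma_{n-1}\sigma_{n-2}\cdots\sigma_i\qquad(1\le i\le n),
\]
so that $x_n=1$. The \emph{permutation braids} $T_w$, $w\in S_n$, are the positive braids in which any two strands cross at most once. Each of them has a unique expression
\begin{equation}\label{cosets}
T_w=T_{w'}\,x_i\qquad(w'\in S_{n-1},\ 1\le i\le n).
\end{equation}

\begin{defn}
A \emph{tower} is a sequence of quotient algebras ${\rm A}_n=kB_n/I_n$ with $I_n\subset I_{n+1}$. A \emph{transverse Markov trace} on it, with parameter $z\in k^\times$, is a sequence of linear maps $\tau_n:{\rm A}_n\to k$ such that
\[
\tau_n(ab)=\tau_n(ba),\qquad \tau_{n+1}(a\sigma_n)=z\,\tau_n(a)\qquad(a,b\in {\rm A}_n).
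\]
\end{defn}

By the transverse Markov theorem \cite{os,wr}, the formula
\[
F_\tau(\widehat\beta):=z^{-n}\tau_n(\beta)\qquad(\beta\in B_n)
\]
defines an invariant of transverse links in the standard contact $\mathbb R^3$.

\begin{defn}
Two transverse links have the \emph{same classical invariants} if there is a smooth isotopy between them under which corresponding components have the same self--linking number ${\rm sl}$. For Legendrian links we require instead the same Thurston--Bennequin number ${\rm tb}$ and the same rotation number ${\rm rot}$. An invariant is \emph{classical} if it agrees on links with the same classical invariants. Otherwise it is \emph{effective}.
\end{defn}

\subsection{\it Legendrian fronts}

Our reference for this subsection is \cite{et}. We read a front from left to right and number its strands from top to bottom. A front is then a word in the following letters: $\sigma_i$, a crossing of the strands $i$ and $i+1$; $\ell_i$, a left cusp that creates the strands $i$ and $i+1$; and $r_i$, a right cusp that joins them. Letters acting on disjoint strands commute by planar isotopy, with the evident shift of indices. Legendrian isotopy is generated by planar isotopy, the moves
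\begin{gather}
\ell_{i+1}\sigma_i r_{i+1}=1,\label{R1}\\
\ell_{i+1}\sigma_i\sigma_{i+1}=\ell_i,\qquad \sigma_{i+1}\sigma_i r_{i+1}=r_i,\label{R2}\\
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\label{R3}
\end{gather}
and the reflections of these moves in a horizontal line. On a strand directed to the right, the zigzags
\[
y_i:=\ell_i r_{i+1},\qquad \bar y_i:=\ell_{i+1}r_i
\]
are the negative and the positive stabilization. Horizontal reflection exchanges them.

An \emph{$n$--tangle} is an oriented front in a rectangle, with $n$ ends entering on the left and $n$ ends leaving on the right. It may contain cusps and closed components. Positive braids are examples. We shall use three standard facts.

\begin{enumerate}
\item[(F1)] Insert a $1$--tangle in a strand, directed to the right, of a Legendrian link. The isotopy class of the result depends only on the tangle and on the isotopy class of the link with the chosen component. This says that Legendrian connected sum is well defined \cite{eh}. In particular, zigzags slide along components.
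\item[(F2)] A small split component can be moved to any region of a front.
\item[(F3)] Two Legendrian links with the same classical invariants become Legendrian isotopic after $(y\bar y)^s$ is inserted in each of their components, for $s$ large. This is the stabilization theorem of Fuchs and Tabachnikov \cite{ft}. Its proof realizes Reidemeister moves on stabilized fronts, and is the same for knots and for links.
\end{enumerate}

\subsection{\it The algebras of an invariant}

Fix an invariant $f$ of Legendrian links with values in $k$. An \emph{$n$--context} is an oriented front $C$, drawn outside a rectangle, which closes every $n$--tangle $X$ to a link $C[X]$.

\begin{defn}
A linear combination $\sum c_XX$ of $n$--tangles is \emph{null} if $\sum c_Xf(C[X])=0$ for every $n$--context $C$. We denote by $\cL_n$ the span of all $n$--tangles modulo the null combinations.
\end{defn}

Drawing a fixed front around a tangle takes null combinations to null combinations. Hence $\cL_n$ is an algebra under concatenation, and adding a strand at the top or at the bottom gives a homomorphism $\cL_n\to\cL_{n+1}$. Unless we say otherwise, strands are added at the bottom.

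By (F1), the elements $y_1,\ldots,y_n$ of $\cL_n$ commute, and
\begin{equation}\label{slide}
Xy_i=y_jX\quad\text{if an arc of $X$ starts at $j$ and ends at $i$.}
\end{equation}
In $\cL_1$ we write $y,\bar y$ for $y_1,\bar y_1$. These two elements are central.

Let $O_s:=\ell_1y_1^sr_1$ be the unknot with $s$ negative stabilizations, its upper branch directed to the right. By (F2), split union with $O_s$ defines a central element of each $\cL_n$, and these elements are compatible with all the operations above.

\section{Closing a strand}

\subsection{\it Crossings and zigzags}

A crossing need not be invertible in $\cL_n$, but it divides a zigzag.

\begin{lem}\label{zigzag}
The following hold up to Legendrian isotopy.
\begin{enumerate}
\item[(i)] $\sigma_i\cdot\ell_i\sigma_{i+1}r_{i+2}=y_i$. Hence for each $w\in S_n$ there is an $n$--tangle $T_w^*$ such that $T_wT_w^*$ is a monomial in $y_1,\ldots,y_n$.
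\item[(ii)] $\ell_i\sigma_i=\ell_iy_{i+1}$, where on both sides the lower of the two new ends is directed to the right.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By planar isotopy and (\ref{R2}), the left side equals $\ell_i\sigma_{i+2}\sigma_{i+1}r_{i+2}=\ell_ir_{i+1}$. For the second claim, cancel the crossings of $T_w$ one at a time, starting from the right, and use (\ref{slide}).

(ii) We may take $i=1$. The reflection of (\ref{R2}) gives $\ell_2=\ell_1\sigma_2\sigma_1$. So, by planar isotopy and (\ref{R1}),
\[
\ell_1y_2=\ell_1\ell_2r_3=\ell_1\ell_1\sigma_2\sigma_1r_3=\ell_1\,(\ell_3\sigma_2r_3)\,\sigma_1=\ell_1\sigma_1.\qedhere
\]
\end{proof}

\subsection{\it The closure maps}

For $1\le j\le n$ we define a linear map $E_j:\cL_n\to\cL_{n-1}$ by
\[
E_j(X):=\ell_n\,X\,\sigma_n\sigma_{n-1}\cdots\sigma_{j+1}\,r_j .
\]
Here $X$ occupies the upper $n$ of $n+1$ strands. Thus $E_j$ joins the $j$th right end of $X$ to its last left end, by an arc that returns below $X$. By planar isotopy,
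\begin{equation}\label{linear}
E_j(aX)=a\,E_j(X)\qquad(a\in\cL_{n-1}).
\end{equation}

\begin{lem}\label{triangular}
For $1\le i,j\le n$ and $s\ge0$ we have
\[
E_j(y_n^s\,x_i)=
\begin{cases}
\sigma_{j-2}\cdots\sigma_i\;y_i^s&\text{if } i<j,\\
O_s&\text{if } i=j,\\
Z_{ij}\;y_{i-1}^{s+1}&\text{if } i>j,
\end{cases}
\]
where $Z_{ij}:=\ell_i\sigma_{i-1}\cdots\sigma_{j+1}r_j$ is a tangle on the strands $j,\ldots,i-1$. For $i=j-1$ the product $\sigma_{j-2}\cdots\sigma_i$ is empty.
\end{lem}

\begin{proof}
Take first $s=0$. We claim that
\begin{equation}\label{pull}
\ell_n\,x_i\,\sigma_n\cdots\sigma_{h+1}=\ell_h\,\sigma_{h-1}\cdots\sigma_i\qquad(i\le h\le n).
\end{equation}
For $h=n$ this is the definition of $x_i$. To pass from $h$ to $h-1$, multiply by $\sigma_h$, commute it past $\sigma_{h-2}\cdots\sigma_i$, and apply (\ref{R2}).

If $i\le j$, take $h=j$ in (\ref{pull}). Then $E_j(x_i)=\ell_j\sigma_{j-1}\cdots\sigma_ir_j$. For $i=j$ this is $O_0$. For $i<j$ it equals $(\ell_j\sigma_{j-1}r_j)\,\sigma_{j-2}\cdots\sigma_i$, and we apply (\ref{R1}).

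If $i>j$, take $h=i$. By Lemma~\ref{zigzag}(ii),
\[
E_j(x_i)=\ell_i\sigma_i\,\sigma_{i-1}\cdots\sigma_{j+1}r_j
=\ell_iy_{i+1}\,\sigma_{i-1}\cdots\sigma_{j+1}r_j=Z_{ij}\,y_{i-1}.
\]

For general $s$, we have $y_n^sx_i=x_iy_i^s$. The $i$th right end of $x_i$ lies on the closed component if $i=j$. It continues to the right end $i$ of $E_j(x_i)$ if $i<j$, and to the right end $i-1$ if $i>j$. The zigzags slide accordingly.
\end{proof}

The next lemma lets us move a zigzag from an extra strand to any strand we choose.

\begin{lem}\label{finger}
Let $1\le h\le N$. There are linear maps $\Phi_h,\Phi^h:\cL_{N+1}\to\cL_N$ with the following properties.
\begin{enumerate}
\item[(i)] If the extra strand is added at the bottom, then $\Phi_h$ is left $\cL_N$--linear and $\Phi_h(y_{N+1}^s)=y_h^s$ for all $s\geq 0$.
\item[(ii)] If the extra strand is added at the top and numbered $0$, then $\Phi^h$ is left $\cL_N$--linear and $\Phi^h(y_0^s)=y_h^s$ for all $s\geq 0$.
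\end{enumerate}
\end{lem}

\begin{proof}
Put $\Phi_h(X):=E_{h+1}(Xx_h)$. Then (i) follows from (\ref{linear}) and Lemma~\ref{triangular}. Positive zigzags slide in the same way, so also $\Phi_h(\bar y_{N+1}^s)=\bar y_h^s$. The horizontal reflection of the front that defines $\Phi_{N+1-h}$ therefore defines a map $\Phi^h$ as in (ii).
\end{proof}

\subsection{\it A computation}

For $n=2$, Lemma~\ref{triangular} gives
\[
E_1(\sigma_1)=O_0,\qquad E_2(\sigma_1)=1,\qquad E_1(1)=\bar y y,\qquad E_2(1)=O_0 .
\]
Suppose that $\sigma_1=\alpha\cdot1$ in $\cL_2$, with $\alpha\in k^\times$. Applying $E_2$ and $E_1$ we find $\alpha O_0=1$ and $O_0=\alpha\,\bar yy$. So $\bar yy=\alpha^{-2}$, and both stabilizations are invertible. We now prove that any relation among permutation braids has the same effect.

\section{Inverting the stabilizations}

Throughout this section we assume that for some $n$ there is a relation
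\begin{equation}\label{relation}
\sum_{w\in S_n}c_wT_w=0\ \text{ in }\cL_n,\qquad c_w\in k\text{ not all zero}.
\end{equation}
It then holds on any $n$ consecutive strands in any $\cL_N$.

If $y$ were zero, the matrix in Lemma~\ref{triangular} would be triangular, and an induction would contradict (\ref{relation}). We shall reduce to the case where $y$ is nilpotent, which is enough. The difficulty is that $y$ need not be algebraic over $k$.

\subsection{\it Spectator strands}

Let $P_m$ be the polynomial ring over $k$ in the variables $O_0,O_1,\ldots$ and $y_1,\ldots,y_m$. It maps to $\cL_m$, and so to every $\cL_{m+t}$.

\begin{defn}
Let $K$ be a field extension of $k$. A $k$--algebra homomorphism $\chi:P_m\to K$ is an \emph{admissible character of length} $m\geq1$ if
\begin{enumerate}
\item[(a)] $\chi(y_1),\ldots,\chi(y_m)$ are pairwise distinct and $\chi(y_m)=0$;
\item[(b)] $K\otimes_{P_m}\cL_m\ne0$, where $P_m$ acts on $K$ through $\chi$ and on $\cL_m$ by left multiplication.
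\end{enumerate}
\end{defn}

Condition (b) is equivalent to $1\otimes1\neq0$, since this element generates the tensor product as a right module over $K\otimes_k\cL_m$.

\begin{lem}\label{exist}
If $y$ is not invertible in $\cL_1$, there is an admissible character of length $1$.
\end{lem}

\begin{proof}
Since $y$ is central, it lies in a maximal two--sided ideal of $\cL_1$. The quotient $S$ is a simple ring, so its centre is a field $K$. The images of $y$ and of the $O_s$ lie in $K$. This defines $\chi:P_1\to K$ with $\chi(y)=0$. Multiplication gives a map $K\otimes_{P_1}\cL_1\to S$ that sends $1\otimes1$ to $1$.
\end{proof}

\begin{lem}\label{bounded}
Every admissible character has length at most $n$.
\end{lem}

\begin{proof}
Suppose $m>n$. Then $\chi(y_1),\ldots,\chi(y_n)$ are distinct and non--zero. Place (\ref{relation}) on the first $n$ strands of $\cL_m$, and index the permutation braids so that $T_wy_i=y_{w(i)}T_w$.

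Choose $w_1$ with $c_{w_1}\ne0$. For each $v\neq w_1$ choose $i$ with $v(i)\ne w_1(i)$. The operation $a\mapsto ay_i-y_{v(i)}a$ takes a sum $\sum_wQ_wT_w$, with $Q_w\in P_m$, to
\[
\sum_wQ_w\,(y_{w(i)}-y_{v(i)})\,T_w .
\]
Apply these operations to (\ref{relation}) in succession, one for each $v\neq w_1$. We obtain $DT_{w_1}=0$, where $D$ is a product of differences of distinct variables among $y_1,\ldots,y_n$.

Multiplying by $T_{w_1}^*$ from Lemma~\ref{zigzag} gives $DY=0$ in $\cL_m$, where $Y$ is a monomial in $y_1,\ldots,y_n$. But $\chi(DY)\ne0$, so $1\otimes1=0$. This contradicts (b).
\end{proof}

Suppose now that admissible characters exist, and fix one, $\chi:P_m\to K$, of maximal length. For $t\ge0$ put
\[
M_t:=K\otimes_{P_m}\cL_{m+t},\qquad v_t:=1\otimes1\in M_t .
\]
We call the first $m$ strands \emph{spectators} and the last $t$ strands \emph{active}. The space $M_t$ is a right module over $K\otimes_k\cL_{m+t}$, on which $O_s$ acts as the scalar $\chi(O_s)$. By (b), $v_0\ne0$. Every left $P_m$--linear map between the algebras $\cL_{m+t}$ induces a $K$--linear map between the corresponding modules. This applies to the addition of a strand and to the maps of Section~2.

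\begin{lem}\label{algebraic}
There is a non--zero polynomial $p\in K[y]$ with $p(0)=0$ such that
\[
v_t\,p(y_h)=0\qquad\text{for all }t\ge0\text{ and }1\le h\le m+t .
\]
\end{lem}

\begin{proof}
Add a strand, numbered $0$, on top of the spectators. Let $M'=K\otimes_{P_m}\cL_{m+1}$, where $P_m$ now acts through the lower $m$ strands. Left multiplication by $y_0$ commutes with $P_m$, and so makes $M'$ a $K[y]$--module.

Suppose that $1\otimes1\in M'$ is not a torsion element. Then
\[
K(y)\otimes_{P_m[y_0]}\cL_{m+1}=K(y)\otimes_{K[y]}M'\ne0 .
\]
So the extension of $\chi$ that sends $y_0$ to the transcendental element $y\in K(y)$ is admissible of length $m+1$, after renumbering the strands. This contradicts maximality.

Hence there is a non--zero $p=\sum p_sy^s$ with $\sum p_s\otimes y_0^s=0$ in $M'$. Add $t$ strands at the bottom and apply $\Phi^h$ from Lemma~\ref{finger}. This gives $v_t\,p(y_h)=0$. For $t=0$ and $h=m$ it reads $p(0)v_0=0$, so $p(0)=0$.
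\end{proof}

\subsection{\it Independence of the permutation braids}

Write $p=y^\nu p_1$ with $p_1(0)\ne0$, so that $\nu\geq1$. Choose $e=\sum e_sy^s\in K[y]$ with $e\equiv1\pmod{y^\nu}$ and $e\equiv0\pmod{p_1}$. Then $e(0)=1$, and $p$ divides both $e^2-e$ and $y^\nu e$. Put
\[
\eta_t:=v_t\,e(y_{m+1})\cdots e(y_{m+t})\in M_t .
\]
Let $\cB_t\subset K\otimes_k\cL_{m+t}$ be the $K$--span of the tangles on the active strands. Let $J_t$ be the two--sided ideal of $\cB_t$ generated by $y_{m+1},\ldots,y_{m+t}$. By (\ref{slide}) and Lemma~\ref{algebraic}, every $\xi\in\eta_t\cB_t$ satisfies
\begin{equation}\label{absorb}
\xi\,e(y_h)=\xi,\qquad \xi\,y_h^\nu=0\qquad(m<h\le m+t).
\end{equation}
By (\ref{slide}) again, $J_t^{t\nu}$ is spanned by tangles multiplied on the right by monomials of degree $t\nu$ in $y_{m+1},\ldots,y_{m+t}$. Each such monomial is divisible by some $y_h^\nu$. Therefore
\begin{equation}\label{nilpotent}
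\eta_t\,\cB_t\,J_t^{t\nu}=0\qquad(t\geq1).
\end{equation}

\begin{prop}\label{independent}
For every $t\ge1$ the elements $\eta_tT_w$, with $w\in S_t$ and $T_w$ placed on the active strands, are linearly independent over $K$.
\end{prop}

\begin{proof}
The proof is by induction on $t$. For $t=1$, Lemma~\ref{finger}(i) gives $\Phi_m(\eta_1)=v_0\,e(y_m)=v_0$. So $\eta_1\ne0$.

Let $t\ge2$ and $N=m+t$. By (\ref{cosets}), a linear relation among the $\eta_tT_w$ has the form
\[
\sum_{i=m+1}^N\eta_t\,a_i\,x_i=0,
\]
where $x_i=\sigma_{N-1}\cdots\sigma_i$ and each $a_i$ is a $K$--linear combination of permutation braids on the strands $m+1,\ldots,N-1$. Put $\xi_i:=\eta_{t-1}a_i\in M_{t-1}$. By the induction hypothesis it is enough to prove that all $\xi_i$ are zero. Since $y_N$ commutes with $a_i$, the relation reads
\begin{equation}\label{rewritten}
\sum_{i=m+1}^N\xi_i\;e(y_N)\,x_i=0,
\end{equation}
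where we use the same symbol for $\xi_i$ and for its image in $M_t$.

Set $W:=\sum_i\xi_i\cB_{t-1}$ and $J:=J_{t-1}$. Then $WJ$ is a right $\cB_{t-1}$--submodule of $W$. We shall show that it contains every $\xi_i$.

Apply $E_j$ to (\ref{rewritten}), for $m<j\le N$, and use (\ref{linear}), Lemma~\ref{triangular} and (\ref{absorb}). The terms with $i>j$ become $\xi_iZ_{ij}y_{i-1}$, and these lie in $WJ$. With $\delta:=\sum_se_s\chi(O_s)\in K$, we obtain
\begin{equation}\label{system}
\delta\,\xi_j+\sum_{m<i<j}\xi_i\,\sigma_{j-2}\cdots\sigma_i\ \in\ WJ\qquad(m<j\le N).
\end{equation}

If $\delta\ne0$, then (\ref{system}) gives $\xi_{m+1},\xi_{m+2},\ldots,\xi_N\in WJ$, one after the other.

If $\delta=0$, we use the term $i=j-1$ of (\ref{system}), which is $\xi_{j-1}$ itself. Taking $j=m+2,\ldots,N$ we find that $\xi_{m+1},\ldots,\xi_{N-1}\in WJ$. To reach $\xi_N$, multiply (\ref{rewritten}) on the right by $\sigma_{N-1}$ and apply $E_N$. Since $t\ge2$, this crossing involves only active strands. So each term with $i<N$ becomes an element of $\xi_i\cB_{t-1}\subset WJ$. By Lemma~\ref{triangular}, the last term becomes
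\[
\xi_N\,E_N\bigl(e(y_N)\sigma_{N-1}\bigr)=\xi_N\,e(y_{N-1})=\xi_N .
\]
Hence $\xi_N\in WJ$ as well.

In both cases $W=WJ$. Then $W=WJ^{(t-1)\nu}$, which is zero by (\ref{nilpotent}).
\end{proof}

\subsection{\it The invertibility theorem}

\begin{thm}\label{invert}
Let $f$ be an invariant of Legendrian links with values in a field. Suppose that, for some $n$, the permutation braids are linearly dependent in $\cL_n$. Then $y$ and $\bar y$ are invertible in $\cL_1$.
\end{thm}

\begin{proof}
Suppose that $y$ is not invertible. By Lemmas~\ref{exist} and~\ref{bounded} there is an admissible character of maximal length. Placing (\ref{relation}) on $n$ active strands gives $\sum_wc_w\,\eta_nT_w=0$. This contradicts Proposition~\ref{independent}. So $y$ is invertible.

Horizontal reflection preserves the Legendrian moves and the set of permutation braids, and it exchanges $y$ and $\bar y$. So we may apply the first part to the composite of $f$ with this reflection. It follows that $\bar y$ is invertible.
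\end{proof}

\section{Invariants of Legendrian and transverse links}

\subsection{\it Legendrian links}

\begin{thm}\label{legendrian}
Let $f$ be an invariant of Legendrian links with values in a field. If, for some $n$, the permutation braids are linearly dependent in $\cL_n$, then $f$ is classical.
\end{thm}

\begin{proof}
Let $L$ and $L'$ have the same classical invariants. By (F3), for some $s$ the links $L_s$ and $L'_s$, obtained by inserting $(y\bar y)^s$ in every component, are Legendrian isotopic. By Theorem~\ref{invert} there is a linear combination $c$ of $1$--tangles with $(y\bar y)^sc=1$ in $\cL_1$.

Write $L_s\#c$ for the linear combination of links obtained by inserting $c$ in every component of $L_s$, and extend $f$ linearly. Applying the relation $(y\bar y)^sc=1$ to one component at a time gives $f(L)=f(L_s\#c)$. In the same way $f(L')=f(L'_s\#c)$. By (F1), the two right sides are equal.
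\end{proof}

A \emph{finite state model} assigns a finite--dimensional vector space to each of the two directions of a strand. To each oriented crossing and cusp it assigns a linear map between the corresponding tensor products. The word of a closed front then evaluates to a number.

\begin{cor}\label{states}
Every invariant of Legendrian links given by a finite state model is classical.
\end{cor}

\begin{proof}
Let $V$ be the space of a strand directed to the right. A combination of $n$--tangles that acts as zero on $V^{\otimes n}$ is null. For large $n$ we have $(\dim V)^{2n}<n!$, so some non--trivial combination of permutation braids acts as zero. Now apply Theorem~\ref{legendrian}.
\end{proof}

\begin{rem}
Corollary~\ref{states} applies to every monoidal functor from Legendrian tangles to finite--dimensional vector spaces. It also applies to every invariant that counts colourings of the arcs of a front by a finite set, subject to local rules and with local weights. So it contains the theorem of \cite{chhe} on GL--racks, and it answers the question in \cite{tw} negatively for all finite $4$--Legendrian racks and biracks.
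\end{rem}

\subsection{\it Transverse links}

Let $L_+$ denote the positive transverse push--off of a Legendrian link $L$. Every transverse link arises in this way, and negative stabilization of $L$ does not change $L_+$. On each component we have ${\rm sl}={\rm tb}-{\rm rot}$; see \cite{et}. We need to know that a push--off can be braided without disturbing a given rectangle.

\begin{lem}\label{braiding}
For every $n$--context $C$ there are $M\ge n$ and $b\in B_M$ such that, for all $w\in S_n$, the link $C[T_w]_+$ is transversely isotopic to the closure of $T_wb$.
\end{lem}

\begin{proof}
We use the following result \cite[Section 2.4]{kn}. Let $G$ be a grid diagram, with horizontal segments passing over vertical ones. Turning $G$ clockwise through $45^\circ$ gives a front $L(G)$. Replacing each downward segment of $G$ by the two complementary half--lines, directed upwards, gives a braid $B(G)$. Then $L(G)_+$ is transversely isotopic to the closure of $B(G)$.

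Approximate $C$ by a polygonal front with slopes $\pm1$, and turn it back, so that it becomes a grid diagram outside a small square $Q$. We may arrange that the $n$ incoming strands enter $Q$ vertically through the left half of its bottom side, and that the $n$ outgoing strands leave vertically through the right half of its top side. We may also arrange that no other segment lies in a row or a column meeting $Q$.

Inside $Q$, let each strand go up, turn right, and turn up again into the column prescribed by $w$. Let the strands further to the right make their first turn earlier. Then two strands cross once if $w$ reverses their order, and otherwise they do not cross. All these crossings are positive. So we obtain a grid diagram $G_w$ with $L(G_w)$ isotopic to $C[T_w]$.

No segment that meets $Q$ is directed downwards. Hence $B(G_w)=b_1T'_wb_2$ in some $B_M$, where $T_w'$ is $T_w$ placed on $n$ consecutive strands. The position of these strands and the braids $b_1,b_2$ do not depend on $w$. So there is a fixed $g\in B_M$ with $T'_w=g^{-1}T_wg$, and we take $b=gb_2b_1g^{-1}$.
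\end{proof}

\begin{thm}\label{traces}
Let $({\rm A}_n)$ be a tower over a field. Suppose that $\dim{\rm A}_n<n!$ for some $n$ or, more generally, that the permutation braids are linearly dependent in some ${\rm A}_n$. Then, for every transverse Markov trace $\tau$ on the tower, the invariant $F_\tau$ is classical.
\end{thm}

\begin{proof}
Put $f(L):=F_\tau(L_+)$, and let $a=\sum c_wT_w$ be a non--zero element of $I_n$. For any $n$--context $C$, Lemma~\ref{braiding} gives
\[
\sum_wc_w\,f(C[T_w])=z^{-M}\tau_M(ab)=0,
\]
because $a\in I_M$. So $a$ is null, and $f$ is classical by Theorem~\ref{legendrian}.

Now let $L_+$ and $L'_+$ be transverse links with the same classical invariants. After negative stabilizations, corresponding components of $L$ and $L'$ have the same ${\rm tb}$. They then have the same ${\rm rot}$, since ${\rm sl}={\rm tb}-{\rm rot}$. Hence $f(L)=f(L')$, that is, $F_\tau(L_+)=F_\tau(L'_+)$.
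\end{proof}

In the language of \cite{jula}, every trace as in Theorem~\ref{traces} is given by an isotopy invariant of framed links, where each component of a closed braid is framed by its self--linking number. No analogue of the $E$--condition has to be imposed.

\subsection{\it $R$--matrices}

Let $V$ be a finite--dimensional vector space over $k$, and let $R$ be an automorphism of $V\otimes V$ that satisfies the braid relation. Let $\rho_n$ be the resulting representation of $kB_n$ on $V^{\otimes n}$. The algebras $\rho_n(kB_n)$ form a tower.

\begin{cor}\label{rmatrix}
Every transverse Markov trace on the tower of a finite--dimensional $R$--matrix gives a classical invariant. In particular, suppose that $\mu\in{\rm End}(V)$ and $z\in k^\times$ satisfy
\[
R\,(\mu\otimes\mu)=(\mu\otimes\mu)\,R,\qquad {\rm Tr}_2\bigl(R\,(1\otimes\mu)\bigr)=z\cdot{\rm id}_V .
\]
Then $z^{-n}\,{\rm Tr}\bigl(\rho_n(\beta)\mu^{\otimes n}\bigr)$ depends only on the link type of $\widehat\beta$ and on the self--linking numbers of its components.
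\end{cor}

\begin{proof}
The $n$th algebra has dimension at most $(\dim V)^{2n}$, which is less than $n!$ for large $n$. So Theorem~\ref{traces} applies. The two displayed conditions give the trace property and the Markov property of $\tau_n(\beta)={\rm Tr}(\rho_n(\beta)\mu^{\otimes n})$.
\end{proof}

These conditions are those of an enhanced Yang--Baxter operator in the sense of Turaev \cite{tu}, with the condition on $R^{-1}$ left out. So leaving it out never yields an effective transverse invariant.

\section{Algebras of dimension at least $n!$}

\subsection{\it The Hecke algebras}

The Hecke algebra, with the relation $\sigma_i^2=(u-1)\sigma_i+u$ and $u\neq0,1$, has the permutation braids as a basis. Its Ocneanu trace \cite{jo} satisfies
\[
\tau_{n+1}(a\sigma_n^{-1})=u^{-1}(z-u+1)\,\tau_n(a).
\]
For $z=u-1$ it vanishes on all negatively stabilized braids. Positive Legendrian stabilization pushes off to negative braid stabilization. So the invariant $f(L)=F_\tau(L_+)$ is non--zero and has $\bar y=0$, although the positive braids span a space of dimension at most $n!$ in each $\cL_n$. Thus the number $n!$ is optimal for Theorem~\ref{invert}. This particular trace is still classical, being a specialization of the HOMFLYPT polynomial.

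\subsection{\it The Yokonuma--Hecke algebras and rulings}

Let $k=\mathbb C(v)$ and $d\geq1$. We use the presentation of the Yokonuma--Hecke algebra ${\rm Y}_{d,n}$ from \cite{chpda}. It is the quotient of the group algebra of $(\mathbb Z/d\mathbb Z)^n\rtimes B_n$, with framing generators $t_1,\ldots,t_n$, by the relations
\begin{equation}\label{yh}
\sigma_i^2=1+v\,e_{d,i}\,\sigma_i,\qquad e_{d,i}=\frac1d\sum_{s=0}^{d-1}t_i^st_{i+1}^{-s}.
\end{equation}
Its dimension is $d^nn!$.

Consider the Maslov potentials of a front $L$ with values in $\mathbb Z/2d\mathbb Z$ that are even on the strands directed to the right. Put
\[
R_d(L):=\sum v^{\#\{\text{switches}\}-\#\{\text{right cusps}\}},
\]
where the sum runs over these potentials and over the normal rulings graded by them. This is an invariant of Legendrian links \cite{cp}. Its description by transfer matrices and its relation to Hecke algebras are known; see \cite{su,ha}.

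\begin{prop}\label{rulings}
For $f=R_d$, every linear relation among positive braids in ${\rm Y}_{d,n}$ holds in $\cL_n$. So the positive braids span a subspace of $\cL_n$ of dimension at most $d^nn!$. For large $d$, the invariant $R_d$ is effective.
\end{prop}

\begin{proof}
Fix a context, and consider a vertical line through its rectangle. A \emph{state} on this line consists of potentials for the strands that meet it, together with a pairing of these strands in which paired potentials differ by one. Two strands in the rectangle are never paired, since both have even potential.

A crossing $\sigma_i$ in the rectangle acts on the span of the states by a transfer matrix. This matrix exchanges the strands $i$ and $i+1$. If their potentials are equal and the pairing satisfies the normality condition at the crossing, it also adds $v$ times the original state. The transfer matrices satisfy the braid relations \cite{cp,su}.

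Suppose the two potentials are equal. Of a state and its transpose, exactly one is normal. So $\sigma_i^2=1+v\sigma_i$ on their span. If the potentials differ, then $\sigma_i^2=1$. Let $t_j$ act by $\exp(2\pi\sqrt{-1}\,a/d)$ when the $j$th strand has potential $2a$. Then $e_{d,i}$ is the projection onto the states with equal potentials, so (\ref{yh}) holds, and $\sigma_i$ permutes the $t_j$ correctly. We obtain a representation of ${\rm Y}_{d,n}$. For a positive braid $X$, the value $R_d(C[X])$ is a matrix coefficient of $X$ in this representation. This proves the first two claims.

Chekanov's two Legendrian knots of type $m(5_2)$ have the same classical invariants, with ${\rm rot}=0$, and different numbers of $\mathbb Z$--graded normal rulings \cite{ch,cp}. Fix a front for each. For large $d$, a crossing of these fronts has degree divisible by $2d$ only if it has degree zero. Then $R_d$ at $v=1$ is $d$ times the number of $\mathbb Z$--graded rulings, so $R_d$ distinguishes the two knots.
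\end{proof}

Together with Theorem~\ref{legendrian}, this determines the least growth of an effective Legendrian invariant up to an exponential factor. The span of the positive braids must have dimension at least $n!$ for all $n$, and dimension $d^nn!$ suffices.

\subsection{\it Effective traces on finite quotients}

We recall a construction of Ng \cite[Section 2]{ng}. The group $B_M$ acts, by automorphisms $\phi_\beta$, on the free ring $\cP_M$ generated by symbols $a_{ij}$, for $1\le i\ne j\le M$. The actions are compatible as $M$ grows. For $\beta\in B_n$ there are $n\times n$ matrices $\Phi^L_\beta,\Phi^R_\beta$ over $\cP_n$ such that
\begin{equation}\label{ngmatrices}
\phi_\beta(a_{ij})=\sum_{l=1}^n(\Phi^L_\beta)_{il}\,a_{lj},\qquad
\phi_\beta(a_{ji})=\sum_{l=1}^na_{jl}\,(\Phi^R_\beta)_{li}\qquad(i\le n<j).
\end{equation}
Moreover $\phi_\beta$ fixes $a_{ij}$ for $i,j>n$.

Let $A_\ge$ and $A_\le$ be the lower and upper triangular $n\times n$ matrices with $-1$ on the diagonal and the $a_{ij}$ as their other non--zero entries. Fix a finite field $\bF$ with $q$ elements, and $\lambda,\mu\in\bF^\times$. Put
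\[
\check A=A_\ge+\mu A_\le,\qquad \Lambda_\beta={\rm diag}(\lambda\mu^{-\epsilon(\beta)},1,\ldots,1),
\]
where $\epsilon(\beta)$ is the exponent sum. If $\widehat\beta$ is a knot, let $\tau_n(\beta)$ be the number of ring homomorphisms $\alpha:\cP_n\to\bF$ under which
\[
A_\ge=\Lambda_\beta\,\Phi^L_\beta\,\check A,\qquad \check A=A_\ge\,\Phi^R_\beta\,\Lambda_\beta^{-1}.
\]
Otherwise put $\tau_n(\beta)=0$.

Ng proved that this number is an invariant of transverse knots. He also showed by computation that, for $q=3$ and suitable $\lambda,\mu$, it distinguishes two transverse knots of type $m(7_2)$ with the same self--linking number \cite[Sections 1 and 5]{ng}.

\begin{prop}\label{finite}
The functions $\tau_n$ form a transverse Markov trace, with $z=1$, on a tower $({\rm A}_n)$ over $\mathbb Q$ such that $B_n$ has finite image in ${\rm A}_n$ and $\dim{\rm A}_n\le q^{4n^2}n!$. In particular, effective transverse Markov traces on finite--dimensional algebras exist.
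\end{prop}

\begin{proof}
Let $\pi(\beta)$ be the permutation of $\beta$. For $M\ge n$, the group $B_n$ acts on the right on the finite set
\[
\Omega_M={\rm Hom}(\cP_M,\bF)\times\bF^\times\times S_M,
\]
through $\phi_\beta$, $\mu^{\epsilon(\beta)}$ and $\pi(\beta)$. Let $I_n\subset\mathbb QB_n$ be the common annihilator of the permutation modules $\mathbb Q\Omega_M$, for $M\ge n$. Then $I_n\subset I_{n+1}$. For $\alpha\in{\rm Hom}(\cP_n,\bF)$ put
\[
D(\alpha,\beta):=\bigl(\alpha\circ\phi_\beta,\ \alpha(\Phi^L_\beta),\ \alpha(\Phi^R_\beta),\ \mu^{\epsilon(\beta)},\ \pi(\beta)\bigr).
\]

Take a point of $\Omega_M$ whose first coordinate restricts to $\alpha$. By (\ref{ngmatrices}), its image under $\beta$ depends on $\beta$ only through $D(\alpha,\beta)$. Conversely, let $M=2n$, and choose the point so that the blocks $(a_{i,n+j})$ and $(a_{n+i,j})$ are identity matrices. Then its image determines $D(\alpha,\beta)$. Therefore $\sum c_\beta\beta$ lies in $I_n$ if and only if
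\begin{equation}\label{fibres}
\sum_{\beta\,:\,D(\alpha,\beta)=D}c_\beta=0\qquad\text{for all pairs }(\alpha,D).
\end{equation}

There are at most $q^{4n^2}n!$ such pairs, which gives the bound on the dimension. There are finitely many functions $\alpha\mapsto D(\alpha,\beta)$, so the image of $B_n$ is finite. Finally, $\tau_n(\beta)$ is a sum over $\alpha$ of a function of $\alpha$ and $D(\alpha,\beta)$. So $\tau_n$ vanishes on $I_n$, by (\ref{fibres}). The trace and Markov properties are Ng's invariance theorem.
\end{proof}

\begin{rem}
Theorem~\ref{traces} and Proposition~\ref{finite} place the least growth of an effective transverse Markov trace between $n!$ and $3^{4n^2}n!$. The Hecke, BMW and Yokonuma--Hecke towers lie in this range, so the negative results of \cite{cjkl,ptw} about them are independent of Theorem~\ref{traces}. We do not know whether there is an effective transverse trace of growth $C^nn!$, as there is for Legendrian links.
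\end{rem}

\begin{thebibliography}{99}

\bibitem{ch} Yu.~Chekanov, \emph{Invariants of Legendrian knots}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 385--394.

\bibitem{cp} Yu.~Chekanov, P.~Pushkar', \emph{Combinatorics of fronts of Legendrian links and the Arnol'd $4$--conjectures}, Russian Math. Surveys {\bf 60} (2005), 95--149.

\bibitem{chhe} Z.~Cheng, Z.~He, \emph{GL--racks and coloring invariants of Legendrian knots}, arXiv:2605.16968.

\bibitem{chpda} M.~Chlouveraki, L.~Poulain d'Andecy, \emph{Representation theory of the Yokonuma--Hecke algebra}, Adv. Math. {\bf 259} (2014), 134--172.

\bibitem{cjkl} S.~Chmutov, S.~Jablan, K.~Karvounis, S.~Lambropoulou, \emph{On the link invariants from the Yokonuma--Hecke algebras}, arXiv:1505.06667.

\bibitem{ep} P.~Etingof, D.~Penneys, \emph{Rigidity of non--negligible objects of moderate growth in braided categories}, arXiv:2412.17681.

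\bibitem{et} J.~Etnyre, \emph{Legendrian and transversal knots}, Handbook of Knot Theory, Elsevier, 2005, 105--185.

\bibitem{eh} J.~Etnyre, K.~Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. {\bf 179} (2003), 59--74.

\bibitem{ft} D.~Fuchs, S.~Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology {\bf 36} (1997), 1025--1053.

\bibitem{ha} F.~Haiden, \emph{Flags and tangles}, arXiv:1910.04182.

\bibitem{jo} V.~F.~R.~Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. {\bf 126} (1987), 335--388.

\bibitem{ju} J.~Juyumaya, \emph{Markov trace on the Yokonuma--Hecke algebra}, J. Knot Theory Ramifications {\bf 13} (2004), 25--39.

\bibitem{jula} J.~Juyumaya, S.~Lambropoulou, \emph{$p$--adic framed braids II}, with an appendix by P.~G\'erardin, Adv. Math. {\bf 234} (2013), 149--191.

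\bibitem{ka} T.~K\'alm\'an, \emph{Inner products on the Hecke algebra of the braid group}, arXiv:0906.5555.

\bibitem{kn} T.~Khandhawit, L.~Ng, \emph{A family of transversely nonsimple knots}, Algebr. Geom. Topol. {\bf 10} (2010), 293--314; arXiv:0806.1887.

\bibitem{ng} L.~Ng, \emph{Combinatorial knot contact homology and transverse knots}, Adv. Math. {\bf 227} (2011), 2189--2219; arXiv:1010.0451.

\bibitem{or} S.~Orevkov, \emph{Cubic Hecke algebras and invariants of transversal links}, arXiv:1307.5862.

\bibitem{os} S.~Orevkov, V.~Shevchishin, \emph{Markov theorem for transversal links}, J. Knot Theory Ramifications {\bf 12} (2003), 905--913.

\bibitem{ptw} L.~Poulain d'Andecy, A.-L.~Thiel, E.~Wagner, \emph{Inductive basis on Birman--Murakami--Wenzl algebras and (transverse) Markov traces}, arXiv:1711.08670.

\bibitem{su} T.~Su, \emph{Ruling polynomials and augmentations for Legendrian tangles}, arXiv:1707.04948.

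\bibitem{tw} L.~Ta, P.~P.~Wood, \emph{Distinguishing power of $4$--Legendrian permutation racks}, arXiv:2510.26619.

\bibitem{tu} V.~Turaev, \emph{The Yang--Baxter equation and invariants of links}, Invent. Math. {\bf 92} (1988), 527--553.

\bibitem{wr} N.~Wrinkle, \emph{The Markov theorem for transverse knots}, arXiv:math/0202055.

\end{thebibliography}

\end{document}
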